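\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}_\phi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\title[Analyticity for noncollapsed translators]{A short proof of analyticity for noncollapsed translators in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
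In this paper, we give a short proof of the theorem of Choi, Haslhofer and Hershkovits that the space $\cS$ of nontrivial noncollapsed translators in $\R^4$ is a finite-dimensional analytic variety on which the tip curvature is analytic. We show in fact that $\cS$ is an analytic arc with the tip curvature as a global coordinate. Uniqueness follows from a polynomial barrier and a count of nodal domains. Analyticity follows from the implicit function theorem in Banach spaces, applied to the parameter in the elliptic regularization of the level set equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the convex entire solutions $\phi:\R^3\to\R$ of the translator equation, which we write in nondivergence form as
\begin{equation}\label{eq_trans}
E[\phi]:=\Delta\phi-\frac{D^2\phi(D\phi,D\phi)}{1+|D\phi|^2}-1=0.
\end{equation}
Up to rigid motion and scaling, their graphs are exactly the noncollapsed translators in $\R^4$ \cite{HK,BLL,BN}, the models for type II singularities of mean-convex flows. In $\R^3$ the only such model is the bowl, by a theorem of Wang \cite{Wang}. In $\R^4$ one has $\mathrm{Bowl}_3$ and $\R\times\mathrm{Bowl}_2$, but also less symmetric examples, again due to Wang. For each $k\in(0,\tfrac13)$, Hoffman, Ilmanen, Mart\'in and White \cite{HIMW} produced one with principal curvatures $(k,\tfrac{1-k}2,\tfrac{1-k}2)$ at the tip. These are called oval-bowls.

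As in \cite{CHH25}, let $\cS$ be the set of entire solutions of \eqref{eq_trans} with $D^2\phi>0$, $\phi(0)=0$ and $D\phi(0)=0$ that are invariant under the group $S^1$ of rotations of the $x_2x_3$-plane, but not under $\mathrm{SO}_3$. It carries the topology of $C^\infty_{\loc}(\R^3)$, and the tip curvature map is
\begin{equation}
\kappa:\cS\to\R,\qquad \kappa(\phi)=\tfrac12\,\partial_{x_1}^2\phi(0).
\end{equation}
We prove the following.

\begin{theorem}[analyticity]\label{thm_main}
The space $\cS$ is a one-dimensional analytic manifold, and $\kappa$ is a global analytic coordinate on it. More precisely, $\kappa$ is a homeomorphism from $\cS$ onto $(0,\tfrac16)$, and the function $(k,x)\mapsto\kappa^{-1}(k)(x)$ is real-analytic on $(0,\tfrac16)\times\R^3$.
\end{theorem}

In particular, $\cS$ is a finite-dimensional analytic variety and $\kappa$ is analytic on it, which is the main theorem of Choi, Haslhofer and Hershkovits in \cite{CHH25}. Theorem \ref{thm_main} says in addition that the variety has no singular points and that $\kappa$ has no critical points.

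It is known that any noncollapsed translator in $\R^4$ other than $\mathrm{Bowl}_3$ and $\R\times\mathrm{Bowl}_2$ can be normalized to lie in $\cS$, see \cite{Has,Zhu} and \cite[Section 2]{CHH23}. So we also recover the classification from \cite{CHH23,CHH25}:

\begin{corollary}[classification]
Modulo rigid motions and scaling, the noncollapsed translators in $\R^4$ are $\mathrm{Bowl}_3$, $\R\times\mathrm{Bowl}_2$, and exactly one oval-bowl for each $k\in(0,\tfrac13)$. The oval-bowls depend analytically on $k$.
\end{corollary}

Let us compare with earlier work. The proof in \cite{CHH25} develops a Fredholm theory for the linearization of \eqref{eq_trans}. It uses three gauges, sharp barriers, Gaussian energy estimates in the spirit of \cite{ADS2}, second order asymptotics, and an implicit function theorem that tolerates a loss of derivatives. To deduce the classification, one then adds the spectral uniqueness and monotonicity theorems of \cite{CHH23}. More recently, Bamler and Lai \cite{BL} classified all ancient asymptotically cylindrical flows, and parametrized them homeomorphically by asymptotic invariants.

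We use none of these results. Apart from textbook facts, our proof rests on the two statements in Theorem \ref{thm_known} (curvature and level sets), both of which are also taken as given in \cite{CHH25}. The existence theorem of \cite{HIMW} serves only to identify the image of $\kappa$. We work with the graphical function throughout, and all our estimates come from the maximum principle and interior Schauder theory. We do not recover the sharp logarithmic estimates of \cite{CHH25}, since the argument never needs them.

\subsection{Barriers and nodal domains}
Fix $\phi\in\cS$, and set $z=1+\phi$ and $y=x_1/\sqrt z$. Let $w$ be the difference between another element of $\cS$ and $\phi$, or a solution of the linearized equation with $|w|\le Cz$. Our first observation is that for large $m$ the functions $z^\gamma(1+y^2)^m$ are barriers in the whole region where $|y|$ is large, tips included. Consequently, the size of $w$ is decided in the region where $|y|$ is bounded. There $w$ is close to a solution of the heat equation, and hence to a caloric polynomial of degree $d\le2$. It follows that $w$ has at most $d+1$ nodal domains, and so vanishes to order at most $d$ at the origin. This shows at once that $\kappa$ is injective, both on $\cS$ and infinitesimally.

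The idea of propagating control outwards by a barrier is that of the inner-outer estimate in \cite{CHH25}, and Lemma \ref{lem_drift} (drift) is a version of an inequality on the bowl used there. Counting nodal domains near the tip is a Rad\'o-type argument, cf.\ \cite{Cheng}. It was applied to translators in \cite{HIMW,CHH23}.

\subsection{Varying the equation}
Two elements of $\cS$ are expected to differ by nearly $z$, and this is what makes perturbation theory at fixed speed delicate. Our second observation is that one should vary the speed instead. Consider
\begin{equation}\label{eq_reg}
E_\lambda[f]:=\Delta f-\frac{D^2f(Df,Df)}{\lambda+|Df|^2}-1=0,
\end{equation}
the elliptic regularization of the level set equation \cite{ES,Ilm,Wang}. Since $E_\lambda[\phi]$ decays nearly as fast as $1/z$, we can solve \eqref{eq_reg} for $\lambda$ near $1$ with $f-\phi=O(z^{1/6})$. At this growth rate the linearization is an isomorphism modulo constants, and no derivatives are lost. The rescaled functions $\lambda^{-1}f(\sqrt\lambda\,x)$ then form the desired analytic curve in $\cS$.

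This is in line with the discovery in \cite{BL} that these translators are exponentially close, in renormalized time, to an ancient oval times a line. For weighted H\"older spaces on translators with prescribed ends, see \cite{SW}. In Section \ref{sec_interior} we borrow from \cite{CHH25} the device of adding a redundant variable to make the equation uniformly parabolic. The factor $1/G$ in Proposition \ref{prop_super} (supersolutions) stands in for a power of the mean curvature; for such barriers on the bowl, compare \cite{CM}.

\section{Notation and preliminaries}

We fix $\phi\in\cS$. Constants $C<\infty$ and $c>0$ may depend on $\phi$, and $o(\cdot)$ refers to $x\to\infty$ unless stated otherwise. We write $x=(x_1,x')$, $r=|x'|$, $\phi_i=\partial_{x_i}\phi$, and
\begin{equation}
z=1+\phi,\qquad y=\frac{x_1}{\sqrt z},\qquad H=\frac1{\sqrt{1+|D\phi|^2}},\qquad n=HD\phi,\qquad a=I-n\otimes n.
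\end{equation}
Thus $H$ is the mean curvature of $M=\mathrm{graph}(\phi)$, the matrix $a$ is the inverse of its metric, and $|n|^2+H^2=1$. We denote the second fundamental form by $A$.

\begin{theorem}[curvature and level sets]\label{thm_known}
Every $\phi\in\cS$ has the following properties.
\begin{enumerate}
\item[(i)] The graph $M$ is noncollapsed \cite{BLL,BN}, and therefore $|\nabla^lA|\le C_lH^{l+1}$ for all $l\ge0$ by \cite[Theorem 1.8]{HK}.
\item[(ii)] Write $\{\phi\le h\}=\{r\le\sqrt h\,v^h(x_1/\sqrt{h\log h})\}$. Then $v^h(s)\to\sqrt{2-s^2}$ as $h\to\infty$, locally uniformly in $(-\sqrt2,\sqrt2)$ \cite[Theorem 3.11]{CHH23}.
\end{enumerate}
\end{theorem}

Part (ii) is the intermediate region asymptotics. Its proof, which follows \cite{ADS1}, does not depend on the uniqueness or analyticity statements of \cite{CHH23}.

\begin{lemma}[geometry at infinity]\label{lem_geom}
We have
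\begin{equation}\label{eq_der}
|D^k\phi|\le C_kH^{k-2}\qquad(k\ge2),
\end{equation}
and as $h\to\infty$ we have
\begin{equation}\label{eq_ell}
h^{-1}\phi\big(\sqrt{h\log h}\,\xi_1,\sqrt h\,\xi'\big)\to\tfrac12|\xi|^2\qquad\text{in }C^1_{\loc}(\R^3).
\end{equation}
Moreover, $c/z\le H^2\le C(1+y^2)/z$ everywhere, and for large $x$ we have
\begin{gather}
x\cdot D\phi=(2+o(1))z,\qquad y^2\le C\log z,\qquad \phi_1^2\le Cz/\log z,\label{eq_coarse}\\
D\phi_1=o(1),\qquad \phi_r/r\ge\tfrac12-o(1).\label{eq_split}
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu$ be the upward unit normal, so that $\phi_i=-\nu_i/H$. Extend functions on $M$ to the flow $M+te_4$ by translation. On such functions the normal time derivative is $\partial_t=-\nabla_{e_4^\top}$, and hence
\[
\partial_{x_i}=\nabla_{e_i^\top}+\phi_i\nabla_{e_4^\top}=\nabla_{e_i^\top}+H^{-1}\nu_i\,\partial_t .
\]
Assign the degree $l+1$ to $\nabla^lA$, and the degree $0$ to $\nu$ and $e_i^\top$. By the standard evolution equations, $\nabla$ raises degrees by one and $\partial_t$ raises them by two. So each entry of $D^k\phi$ is a polynomial in these quantities and $H^{-1}$ that is homogeneous of degree $k-2$. Thus (i) gives \eqref{eq_der}.

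By (ii) and convexity, each sublevel set of the left hand side of \eqref{eq_ell} converges to the corresponding sublevel set of $\frac12|\xi|^2$. So these convex functions converge pointwise, and therefore in $C^1_{\loc}$. Taking $h=\phi(x)$ we read off \eqref{eq_coarse}, as well as $r^2+|D\phi|^2\le Cz$. The latter gives $H^2\ge c/z$. Together with $|x||D\phi|\ge\phi$ it also gives $H^2\le C(1+y^2)/z$.

By \eqref{eq_der} the function $1/H$ is Lipschitz. So for small fixed $\delta>0$ we have $|D^2\phi_1|\le CH(x)$ on the ball $B(x,\delta/H(x))$. This ball has radius $O(\sqrt z)$, so by \eqref{eq_ell} the oscillation of $\phi_1$ on it is $o(\sqrt{z/\log z})$, which is $o(1/H)$. By Taylor's formula $|D\phi_1(x)|\le C\delta+o(1)/\delta$, and hence $D\phi_1=o(1)$.

Finally, \eqref{eq_trans} gives $\Delta\phi\ge1$. So the nonnegative function $r^{-1}(r\phi_r)_r=\Delta\phi-\phi_{11}$ is at least $1-o(1)$. Integrating in $r$ completes the proof.
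\end{proof}

Writing $a(p)=I-p\otimes p/(1+|p|^2)$, we have $E[\psi]=a(D\psi):D^2\psi-1$. The linearization at $\phi$ is
\begin{equation}
Lu=a:D^2u+b\cdot Du,\qquad b=a'(D\phi):D^2\phi=-2H\,a\,D^2\phi\,n .
\end{equation}
With $|\nabla u|^2=a(Du,Du)$, we have the chain rule $LF(u)=F'(u)Lu+F''(u)|\nabla u|^2$ and the identities
\begin{equation}\label{eq_ids}
L\phi_i=0,\qquad L\phi=1-2H^2D^2\phi(n,n),\qquad|\nabla\phi|=|n|.
\end{equation}

\begin{definition}[variations]
A \emph{variation} of $\phi$ is a function $w$ of one of the following two kinds: an $S^1$-invariant entire solution of $Lw=0$ with $|w|\le Cz$, or a difference $w=\psi-\phi$ with $\psi\in\cS$.
\end{definition}

In the second case $w=o(z)$, since \eqref{eq_ell} holds for both $\phi$ and $\psi$. In both cases $w$ is real-analytic by elliptic regularity, and
\begin{equation}\label{eq_beta}
Lw+\beta\cdot Dw=0,\qquad\text{where}\quad\beta=0\quad\text{or}\quad\beta=\int_0^1a'(D\phi+\tau Dw):D^2\psi\,d\tau-b .
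\end{equation}
In particular, $w$ obeys the maximum principle on bounded domains.

\section{Barrier estimates}

Computations at a point will be done where $x_3=0$ and $x_2=r$, as we may by symmetry. There, \eqref{eq_split} says that
\begin{equation}\label{eq_diag}
D^2\phi=\mathrm{diag}(0,\phi_{22},\phi_{33})+o(1),\qquad\phi_{33}=\phi_r/r\ge\tfrac12-o(1),\qquad n=(n_1,n_2,0).
\end{equation}
The following inequality is the only place where the tips need attention.

\begin{lemma}[drift]\label{lem_drift}
We have $\displaystyle\limsup_{|y|\to\infty}\,2zb_1/x_1<1$.
\end{lemma}

\begin{proof}
By \eqref{eq_diag}, the translator equation reads $(1-n_2^2)\phi_{22}+\phi_{33}=1+o(1)$. Hence
\[
n_1^2\phi_{22}\le\tfrac12+o(1),\qquad\text{and also}\qquad b_1=2H\big(n_1n_2^2\phi_{22}+o(1)\big).
\]
Take a sequence that realizes the upper limit and along which $n_1\to\vartheta$. Note that $zH/|x_1|=\sqrt zH/|y|$ is bounded. So if $\vartheta=0$, the upper limit is zero.

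If $\vartheta\ne0$, then $|\phi_2|\le C|\phi_1|$, and thus $x_2\phi_2\le3\phi_2^2=o(z)$ by \eqref{eq_split} and \eqref{eq_coarse}. Using \eqref{eq_coarse} again, we get $x_1\phi_1=(2+o(1))z$. Therefore
\[
2zb_1/x_1=(1+o(1))\phi_1b_1=2n_1^2n_2^2\phi_{22}+o(1)\le1-\vartheta^2+o(1).\qedhere
\]
\end{proof}

Fix $c_0>0$ such that the upper limit in the lemma is less than $1-c_0$, and fix an integer $m\ge4/c_0$. With a large constant $K$ to be chosen, we define
\begin{equation}
W_\gamma=z^\gamma(1+y^2)^m,\qquad G=K(1+\phi_1^2)+\phi_2^2+\phi_3^2,\qquad V=W_{9/8}/G .
\end{equation}
Since $G$ is comparable to $H^{-2}$, Lemma \ref{lem_geom} (geometry at infinity) gives
\begin{equation}\label{eq_V}
cW_{1/8}\le V\le C(1+y^2)W_{1/8}\le Cz^{1/6},\qquad HV\to0 .
\end{equation}

\begin{proposition}[supersolutions]\label{prop_super}
If $K$ and then $\ell$ are chosen large enough, then in $\{|y|\ge\ell\}$ we have
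\begin{equation}
LW_\gamma\le-W_\gamma/z\quad\text{for all }|\gamma|\le2,\qquad\text{and}\qquad LV\le-cH^2V .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $o(1)$ refers to $|y|\to\infty$. Set $q=z+x_1^2$, so that $\theta:=\log W_\gamma=(\gamma-m)\log z+m\log q$. By \eqref{eq_ids} and Lemma \ref{lem_drift} (drift) we have $Lq\le3+2x_1b_1\le3+(1-c_0)y^2$, and hence
\[
zL\log q\le1-c_0+o(1),\qquad zL\log z=1+o(1),\qquad z|\nabla\theta|^2\le C/(1+y^2).
\]
For large $|y|$ this yields
\begin{equation}\label{eq_theta}
z\big(L\theta+2|\nabla\theta|^2\big)\le\gamma-mc_0+o(1)\le-1 .
\end{equation}
The first assertion follows, since $LW_\gamma/W_\gamma=L\theta+|\nabla\theta|^2$.

Next, $L\phi_i=0$ and \eqref{eq_diag} give $LG\ge2|\nabla\phi_3|^2=2\phi_{33}^2\ge\frac12-o(1)$. Since $a_{22}=H^2(1+\phi_1^2)$, we also have $|\nabla\phi_2|\le CH(1+\phi_1^2)^{1/2}+o(1)$, while $|\nabla\phi_1|=o(1)$ and $\phi_3=0$. Thus
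\[
|\nabla G|\le2K|\phi_1||\nabla\phi_1|+2|\phi_2||\nabla\phi_2|\le\big(CK^{-1/2}+o(1)\big)G^{1/2},
\]
with $C$ independent of $K$. So we can fix $K$ such that $LG-3|\nabla G|^2/G\ge\frac14$ for large $|y|$. Using \eqref{eq_theta} with $\gamma=\frac98$, we conclude that
\[
\frac{LV}V=L\theta-\frac{LG}G+\frac{|\nabla G|^2}{G^2}+\Big|\nabla\theta-\frac{\nabla G}G\Big|^2\le L\theta+2|\nabla\theta|^2-\frac1{4G}\le-cH^2 .\qedhere
\]
\end{proof}

By a \emph{weight} we mean a finite linear combination, with positive coefficients, of functions $W_\gamma$ with $|\gamma|\le2$. Weights are barriers for the nonlinear equation too:

\begin{theorem}[inner-outer principle]\label{thm_io}
For every variation $w$ there is an $\ell\ge2$ with the following property. If $W$ is any weight, then $|w|/W$ has no positive local maximum in $\{|y|\ge\ell\}$.
\end{theorem}

\begin{proof}
Suppose there is such a maximum at $x$. After scaling $W$, we have $|w|\le W$ near $x$, with equality at $x$. If $Lw=0$, this contradicts $LW(x)<0$.

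Now let $w=\psi-\phi$. Differentiating $W_\gamma=z^{\gamma-m}q^m$, and using \eqref{eq_der} and $c/z\le H^2\le C(1+y^2)/z$, we see that
\[
H|DW|+|D^2W|\le CW/z,
\]
with the same $C$ for all weights. Moreover, $|D^2\phi|\le C$ and $|a^{(k)}(p)|\le C_k(1+|p|)^{-k}$. So by Taylor's formula, wherever $W/z$ is small we have
\[
\big|E[\phi\pm W]\mp LW\big|\le C(W/z)^2 .
\]
At $x$ the ratio $W/z=|w|/z$ is as small as we like if $\ell$ is large, since $w=o(z)$. Hence Proposition \ref{prop_super} (supersolutions) gives $E[\phi+W]<0<E[\phi-W]$ at $x$. But at $x$ the solution $\psi$ touches $\phi+W$ from below or $\phi-W$ from above, which is a contradiction.
\end{proof}

\section{Interior estimates}\label{sec_interior}

Let $B_x=B(x,\rho/H(x))$, where $\rho>0$ is a small constant. By Lemma \ref{lem_geom} (geometry at infinity), each of the functions $H$, $z$, $1+y^2$ and $V$ is comparable on the doubled ball $2B_x$ to its value at $x$. We fix $\alpha=\frac12$ and use the distance
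\[
\dist(x,\tilde x)=|x-\tilde x|+\min\big\{|\phi(x)-\phi(\tilde x)|,\,|\phi(x)-\phi(\tilde x)|^{1/2}\big\}.
\]
Let $\sigma=a^{1/2}=I-n\otimes n/(1+H)$, and note that $\sigma D\phi=n$. Denoting by $[\,\cdot\,]_{\alpha;B_x}$ the H\"older seminorm with respect to $\dist$, we set
\begin{equation}
\begin{aligned}
\|f\|_x&=\sup_{B_x}|f|+H(x)^{-\alpha}[f]_{\alpha;B_x},\\
\|u\|_{2,x}&=\|u\|_x+H(x)^{-1}\|Du\|_x+H(x)^{-2}\|\sigma D^2u\,\sigma\|_x .
\end{aligned}
\end{equation}
The norm $\|\cdot\|_x$ is submultiplicative, and $\|f\|_x\le C\sup_{B_x}(|f|+H^{-1}|Df|)$. So by \eqref{eq_der} the quantities $n$, $\sigma$, $D^2\phi$, $H/H(x)$ and $b/H(x)$ are bounded in this norm, uniformly in $x$.

\begin{proposition}[Schauder estimate]\label{prop_schauder}
If $|\beta|+H^{-1}|D\beta|\le H/4$ on $2B_x$, then every $u\in C^{2,\alpha}_{\loc}(\R^3)$ satisfies
\begin{equation}
\|u\|_{2,x}\le C\sup_{\tilde x\in2B_x}\Big(|u(\tilde x)|+H(x)^{-2}\|Lu+\beta\cdot Du\|_{\tilde x}\Big).
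\end{equation}
\end{proposition}

\begin{proof}
For $x$ in a compact set this is the elliptic Schauder estimate, so we can assume that $\eps=H(x)$ is small. Rotate the coordinates so that $D\phi(x)$ is a positive multiple of $e_3$. On $2B_x$ introduce the coordinates
\[
\eta(\tilde x)=\big(\eps(\tilde x-x)_1,\ \eps(\tilde x-x)_2,\ \eps^2(\phi(\tilde x)-\phi(x))\big).
\]
As a function of $\eps(\tilde x-x)$, this map is $O(\rho+\eps)$-close to the identity in $C^1$. We lift functions of $\eta$ by setting
\[
\tilde u(\eta_1,\eta_2,s,t)=u(\eta_1,\eta_2,\eps s-t).
\]
Write $(\partial_1,\partial_2,\partial_3)=(\partial_{\eta_1},\partial_{\eta_2},\partial_s)$ and $(v_1,v_2,v_3)=(e_1,e_2,D\phi)$. The chain rule gives
\begin{equation}\label{eq_chain}
\eps^{-1}Du=\tilde u_1e_1+\tilde u_2e_2-\tilde u_t\,\eps D\phi,\qquad\eps^{-2}D^2u=\sum_{k,l=1}^3\tilde u_{kl}\,v_k\otimes v_l-\tilde u_t\,D^2\phi .
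\end{equation}
Consequently,
\[
\eps^{-2}(Lu+\beta\cdot Du)=\sum_{k,l=1}^3(\sigma v_k\cdot\sigma v_l)\,\tilde u_{kl}+\sum_{k=1}^2\eps^{-1}(b+\beta)_k\,\tilde u_k-(L\phi+\beta\cdot D\phi)\,\tilde u_t .
\]
Here $\sigma v_k=e_k+O(\rho+\eps)$ and $\frac12\le L\phi+\beta\cdot D\phi\le2$, and all coefficients are uniformly bounded and uniformly Lipschitz. So the equation is uniformly parabolic. We apply the interior Schauder estimate \cite[Theorem 4.9]{Lie} on cylinders of a fixed small size around the points $(\eta_1,\eta_2,0,-\eta_3)$, $\eta\in\eta(B_x)$. It bounds $\tilde u$, $\tilde u_k$, $\tilde u_{kl}$ and $\tilde u_t$ in the parabolic $C^\alpha$-norm.

It remains to compare distances. The least parabolic distance between lifts of two nearby points $\eta$ and $\eta+\zeta$ is comparable to $|\zeta_1|+|\zeta_2|+\min\{|\zeta_3|/\eps,|\zeta_3|^{1/2}\}$, and this is comparable to $\eps\dist$. Hence the assertion follows from \eqref{eq_chain}.
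\end{proof}

Next, we rescale by $x=\sqrt h\,\xi$ on the set $\cU=\{\xi'\ne0\}$, where we put $t=-\frac12|\xi'|^2$. By \eqref{eq_ell} and \eqref{eq_der}, as $h\to\infty$ we have
\begin{equation}\label{eq_cyl}
h^{-1}\phi(\sqrt h\,\xi)\to\tfrac12|\xi'|^2\quad\text{in }C^\infty_{\loc}(\cU),\qquad z/h\to|t|,\qquad y\to\xi_1/\sqrt{|t|}.
\end{equation}
Let $P_k(\xi_1,t)$ be the caloric polynomial that is parabolically homogeneous of degree $k$ and monic in $\xi_1$. Thus $P_0=1$, $P_1=\xi_1$ and $P_2=\xi_1^2+2t$.

\begin{lemma}[caloric limits]\label{lem_caloric}
Let $h_j\to\infty$, and let $u_j$ be $S^1$-invariant functions such that $u_j(\sqrt{h_j}\,\xi)$ is locally uniformly bounded in $\cU$. Suppose that $h_j\|Lu_j\|_{\sqrt{h_j}\xi}\to0$ locally uniformly in $\cU$, or that the $u_j$ are multiples of a fixed variation. Then a subsequence of $u_j(\sqrt{h_j}\,\xi)$ converges in $C^1_{\loc}(\cU)$ to a solution $Q(\xi_1,t)$ of $Q_t=Q_{\xi_1\xi_1}$ on $\{t<0\}$. If moreover
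\[
|Q|\le C\big(|t|^{\gamma_-}+|t|^{\gamma_+}\big)\big(1+\xi_1^2/|t|\big)^{m+1}
\]
for some $\gamma_-\le\gamma_+$, then $Q$ is a linear combination of those $P_k$ for which $\gamma_-\le k/2\le\gamma_+$.
\end{lemma}

\begin{proof}
By \eqref{eq_cyl}, which holds for every element of $\cS$, the rescaled vector fields $\sqrt h\,b$ and $\sqrt h\,\beta$ from \eqref{eq_beta} tend to zero in $C^\infty_{\loc}(\cU)$, and $a$ tends to $I-\xi'\otimes\xi'/|\xi'|^2$. On $S^1$-invariant functions the limit of $hL$ is therefore $\partial_{\xi_1}^2-\partial_t$. Since $H$ is locally comparable to $h^{-1/2}$ and $H\dist\le C|\xi-\tilde\xi|^{1/2}$, Proposition \ref{prop_schauder} (Schauder estimate) gives compactness in $C^1_{\loc}(\cU)$. Any limit solves the heat equation weakly, and hence classically.

The Hermite polynomials $P_k(\cdot,-1)$ form an orthogonal basis of $L^2(e^{-y^2/4}dy)$. By the heat equation and integration by parts, the $k$-th coefficient of $y\mapsto Q(\sqrt{|t|}\,y,t)$ equals $c_k|t|^{k/2}$ for some constant $c_k$. Letting $t\to0$ and $t\to-\infty$, we see that $c_k=0$ unless $\gamma_-\le k/2\le\gamma_+$.
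\end{proof}

\section{Nodal domains and uniqueness}

Let $w\not\equiv0$ be a variation. Its \emph{degree} is the smallest integer $d$ such that $w=o(W_{d/2+1/4})$. We have $d\le2$, since $|w|\le Cz$. We also have $d\ge0$, since $W_\gamma\to0$ for $\gamma<0$, whereas $w$ cannot tend to zero by the maximum principle.

\begin{theorem}[vanishing order]\label{thm_order}
A variation $w\not\equiv0$ of degree $d$ vanishes to order at most $d$ at the origin.
\end{theorem}

\begin{proof}
Let $\ell$ be as in Theorem \ref{thm_io} (inner-outer principle). By a nodal domain we mean a component of $\{w\ne0\}$.

\emph{Step 1. Every sequence $h\to\infty$ has a subsequence along which suitable multiples of $w(\sqrt h\,\xi)$ converge in $C^1_{\loc}(\cU)$ to $P_d$.} Consider the weights
\[
W^h=h^{-\gamma_-}W_{\gamma_-}+h^{-\gamma_+}W_{\gamma_+},\qquad\gamma_-=\tfrac d2-\tfrac38,\qquad\gamma_+=\tfrac d2+\tfrac14 .
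\]
Since $w=o(W^h)$, the function $|w|/W^h$ attains its maximum at some point $x^h$, and $|y(x^h)|<\ell$ by the choice of $\ell$. By the minimality of $d$, the function $|w|/W_{\gamma_-}$ is unbounded. Hence, as $h\to\infty$,
\[
\frac{|w|}{W_{\gamma_-}}(x^h)\ge\max_{\R^3}\frac{|w|}{W_{\gamma_-}+h^{-5/8}W_{\gamma_+}}\to\infty,
\]
and so $z_h:=z(x^h)\to\infty$. Setting $\vartheta_h=(1+(z_h/h)^{5/8})^{-1}$, we have
\[
\frac{|w|}{|w(x^h)|}\le\frac{W^h}{W^h(x^h)}\le\Big(\vartheta_h(z/z_h)^{\gamma_-}+(1-\vartheta_h)(z/z_h)^{\gamma_+}\Big)(1+y^2)^m .
\]
Apply Lemma \ref{lem_caloric} (caloric limits) to $w/|w(x^h)|$ at the scales $z_h$, passing to a subsequence along which $\vartheta_h$ converges. The limit $Q$ is a multiple of $P_d$. It is nonzero, because $x^h/\sqrt{z_h}$ stays in a compact subset of $\cU$. If $\vartheta_h$ tended to $0$ or $1$, then $Q$ would satisfy the bound in the lemma with a single exponent, which is not in $\frac12\mathbb Z$, and so $Q$ would vanish. Hence $z_h/h$ has a positive finite limit, and the claim follows from the homogeneity of $P_d$.

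\emph{Step 2. For large $h_1$, the set $\{w\ne0\}$ has $d+1$ components in $\Sigma=\{z\ge h_1,\,|y|\le\ell\}$.} By \eqref{eq_cyl}, the functions $z$ and $y$ identify $\Sigma/S^1$ with $[h_1,\infty)\times[-\ell,\ell]$. The polynomial $P_d(\cdot,-1)$ has $d$ zeros, which are simple and lie in $(-2,2)$. So by Step 1, for all large $h$ the function $w$ has exactly $d$ zeros on $\{h\}\times[-\ell,\ell]$, all of them simple and interior. By the implicit function theorem they form $d$ disjoint graphs over $[h_1,\infty)$, which proves the claim.

\emph{Step 3. Every nodal domain meets $\Sigma$.} Suppose a nodal domain $\Omega$ does not. For $\eps>0$, the function $|w|/(W_{-1}+\eps W_2)$ vanishes on $\partial\Omega$ and at infinity, so it attains its maximum over $\Omega$. At a maximum point we have $|y|<\ell$, and hence $z<h_1$. The maximum is therefore bounded independently of $\eps$. It follows that $|w|\le CW_{-1}$ in $\Omega$. So $w$ tends to zero at infinity in $\Omega$, and the maximum principle gives $w=0$ in $\Omega$, which is absurd.

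\emph{Step 4. Conclusion.} By Steps 2 and 3 there are at most $d+1$ nodal domains. Let $k$ be the order of vanishing of $w$ at the origin. By \eqref{eq_beta} and $a(0)=I$, the leading Taylor term of $w$ is an $S^1$-invariant harmonic polynomial of degree $k$. On the unit sphere it is thus a multiple of the $k$-th Legendre polynomial in $x_1$, which changes sign $k$ times. So in the half-plane $\{(x_1,r):r>0\}$ there are $k+1$ short open segments issuing from the origin on which, in angular order, $w$ has alternating signs.

These segments lie in distinct nodal domains. Otherwise, joining two of them within their common domain, we would get a Jordan curve through the origin that encloses a segment of the opposite sign. The nodal domain of that segment would be bounded, contrary to the maximum principle. Hence $k+1\le d+1$.
\end{proof}

\begin{corollary}[uniqueness]\label{cor_unique}
A variation with $w(0)=0$, $Dw(0)=0$ and $w_{11}(0)=0$ vanishes identically. In particular, $\kappa$ is injective, and every $\phi\in\cS$ is even in $x_1$.
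\end{corollary}

\begin{proof}
The quadratic Taylor term of $w$ is harmonic and $S^1$-invariant, and so is a multiple of $2x_1^2-r^2$. Since $w_{11}(0)=0$, it is zero. Thus $w$ vanishes to order at least $3$, and Theorem \ref{thm_order} (vanishing order) gives $w\equiv0$. For the last assertion, note that $\phi(-x_1,x')$ belongs to $\cS$ and has the same tip curvature as $\phi$.
\end{proof}

\begin{corollary}[range]\label{cor_range}
We have $0<\kappa<\frac16$ on $\cS$.
\end{corollary}

\begin{proof}
Since \eqref{eq_trans} is invariant under rotations, the function $R=x_1\phi_2-x_2\phi_1$ solves $LR=0$. Since $\phi$ is even in $x_1$, we can write
\[
R=x_1x_2\Big(\phi_r/r-\int_0^1\phi_{11}(\tau x_1,x')\,d\tau\Big).
\]
By \eqref{eq_split} the bracket is positive for large $x$. So $R\not\equiv0$, and the maximum principle in the four wedges bounded by $\{x_1x_2=0\}$ gives $x_1x_2R\ge0$. The leading Taylor term of $R$ is thus a homogeneous harmonic polynomial that is not orthogonal to $x_1x_2$ on the unit sphere. So it has degree two, and therefore $\phi_{11}(0)<\phi_{22}(0)=\phi_{33}(0)$. Since $\Delta\phi(0)=1$ and $D^2\phi>0$, the assertion follows.
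\end{proof}

\section{Linear theory}

Let $\X$ and $\Y$ be the Banach spaces of $S^1$-invariant functions, even in $x_1$, for which the norms
\begin{equation}
\|u\|_{\X}=\sup_{x\in\R^3}\frac{\|u\|_{2,x}}{V(x)},\qquad\|f\|_{\Y}=\sup_{x\in\R^3}\frac{\|f\|_x}{H(x)^2V(x)}
\end{equation}
are finite, where in $\X$ we also require that $u(0)=0$. Since $Lu=\tr(\sigma D^2u\,\sigma)+b\cdot Du$, the operator $L:\X\to\Y$ is bounded. Proposition \ref{prop_schauder} (Schauder estimate) gives
\begin{equation}\label{eq_global}
\|u\|_{\X}\le C\big(\sup|u|/V+\|Lu\|_{\Y}\big).
\end{equation}

\begin{theorem}[isomorphism]\label{thm_iso}
The map $L:\X\to\Y$ is an isomorphism.
\end{theorem}

\begin{proof}
By \eqref{eq_V}, a nonzero element of the kernel would be a variation of degree zero that vanishes at the origin. This is excluded by Theorem \ref{thm_order} (vanishing order), so $L$ is injective.

Next, we claim that
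\begin{equation}\label{eq_apriori}
\|u\|_{\X}\le C\|Lu\|_{\Y}\qquad\text{for all bounded functions }u\in\X .
\end{equation}
If not, then by \eqref{eq_global} there are bounded $u_j\in\X$ with $\sup|u_j|/V=1$ and $\|Lu_j\|_{\Y}\to0$. Since $V\to\infty$, the supremum is attained at some point $x^j$. By Proposition \ref{prop_super} (supersolutions) we have $|y(x^j)|<\ell$ for large $j$. If a subsequence of $x^j$ is bounded, then by \eqref{eq_global} a further subsequence of $u_j$ converges in $C^2_{\loc}$ to a nonzero element of the kernel, which is impossible. So $h_j=z(x^j)\to\infty$. By \eqref{eq_V} and Lemma \ref{lem_caloric} (caloric limits), the functions $h_j^{-1/8}u_j$ then have a nonzero caloric limit that satisfies the bound in that lemma with $\gamma_-=\gamma_+=\frac18$. This is impossible as well, and the claim follows.

To solve $Lu=f$, we first exhibit a bounded global supersolution. By \eqref{eq_ids} we have $L\phi\ge1-C_0H^2|n|^2$. Choose a smooth function $g:\R\to(-\infty,\frac12]$ with $g=\frac12$ near $+\infty$, such that $g(\phi)=-C_0$ on the compact set $\{C_0H^2\ge\frac14\}$. Then $F(\tau)=\int_\tau^\infty\exp(-\int_0^sg)\,ds$ is positive and bounded on $[0,\infty)$, and
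\[
LF(\phi)=F'(\phi)\big(L\phi-g(\phi)|n|^2\big)\le\tfrac14F'(\phi)<0 .
\]

Now let $f\in\Y$. Set $f_j=\chi(z/j)f$, where $\chi$ is a compactly supported cutoff function equal to $1$ near $0$. Since $|D\chi(z/j)|\le C/(Hz)\le CH$, we have $\|f_j\|_{\Y}\le C\|f\|_{\Y}$. For fixed $j$, the solutions of $Lu=f_j$ on large balls around the origin with zero boundary values have the required symmetries, and are bounded by a fixed multiple of $F(\phi)$. Passing to a limit and subtracting the value at the origin, we obtain a bounded entire solution $u_j$, which lies in $\X$ by \eqref{eq_global}. By \eqref{eq_apriori} the $u_j$ are bounded in $\X$. So a subsequence converges in $C^2_{\loc}$ to some $u\in\X$ with $Lu=f$.
\end{proof}

\section{Nonlinear theory}

\subsection{The analytic family}
Recall the operators $E_\lambda$ from \eqref{eq_reg}.

\begin{proposition}[mapping properties]\label{prop_map}
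The map $(\lambda,u)\mapsto E_\lambda[\phi+u]$ is analytic from a neighborhood of $(1,0)$ in $\R\times\X$ to $\Y$. Its derivative with respect to $u$ at $(1,0)$ is $L$.
\end{proposition}

\begin{proof}
Set $p=D\phi+Du$ and $a_\lambda(p)=I-p\otimes p/(\lambda+|p|^2)=(I+p\otimes p/\lambda)^{-1}$. Since $a:D^2\phi=1$, we have
\begin{equation}\label{eq_two}
E_\lambda[\phi+u]=\big(a_\lambda(p)-a\big):D^2\phi+\tr\big(\Gamma^{-1}\sigma D^2u\,\sigma\big),
\end{equation}
where
\begin{equation}\label{eq_Gamma}
\Gamma=\sigma(I+p\otimes p/\lambda)\sigma=I-n\otimes n+\lambda^{-1}(n+\sigma Du)\otimes(n+\sigma Du).
\end{equation}
Moreover, with $e=(\lambda-1)H^2$ and $\zeta=HDu$, we have
\[
a_\lambda(p)-a=n\otimes n-\frac{(n+\zeta)\otimes(n+\zeta)}{1+e+2n\cdot\zeta+\zeta\cdot\zeta}.
\]
This is a power series in $(e,\zeta)$ without constant term. Write $\delta=|\lambda-1|+\|u\|_{\X}$. By \eqref{eq_V}, the function $V$ is bounded below and $HV$ is bounded above. So for small $\delta$ we have, uniformly in $x$,
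\[
\|e\|_x+\|\zeta\|_x\le C\delta H^2V\le C\delta,\qquad\|\Gamma-I\|_x\le C\delta,\qquad\|\sigma D^2u\,\sigma\|_x\le\delta H^2V .
\]
Now expand $\lambda^{-1}$, $\Gamma^{-1}$ and the denominator above in geometric series. Since $\|\cdot\|_x$ is submultiplicative, the term of \eqref{eq_two} that is homogeneous of order $k\ge1$ in $(\lambda-1,u)$ has $\Y$-norm at most $(C\delta)^k$. This proves analyticity. The derivative can be computed pointwise.
\end{proof}

By Theorem \ref{thm_iso} (isomorphism) and the analytic implicit function theorem, for $\lambda$ near $1$ there is an analytic curve $\lambda\mapsto u^\lambda\in\X$ with $u^1=0$ and $E_\lambda[\phi+u^\lambda]=0$. We set
\begin{equation}
\psi^\lambda(x)=\lambda^{-1}(\phi+u^\lambda)(\sqrt\lambda\,x).
\end{equation}
Then $E[\psi^\lambda]=0$ and $\psi^1=\phi$. In particular, $\psi^\lambda$ is smooth.

\begin{proposition}[analytic family]\label{prop_family}
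For $\lambda$ near $1$ we have $\psi^\lambda\in\cS$, and the function $(\lambda,x)\mapsto\psi^\lambda(x)$ is real-analytic. Moreover, $\frac d{d\lambda}\big|_{\lambda=1}\kappa(\psi^\lambda)\ne0$.
\end{proposition}

\begin{proof}
\emph{Membership in $\cS$.} The function $\psi=\psi^\lambda$ is $S^1$-invariant and even in $x_1$, and vanishes at the origin. Hence $D\psi(0)=0$. By \eqref{eq_ell} and $u^\lambda=O(z^{1/6})$, it grows quadratically along the $x_2$-axis and subquadratically along the $x_1$-axis. So it is not $\mathrm{SO}_3$-symmetric.

For convexity, let $\mu$ be the smallest eigenvalue of $D^2\psi$ with respect to the metric $I+D\psi\otimes D\psi$. This is the smallest eigenvalue of the tensor $A_\psi/H_\psi$ of $\mathrm{graph}(\psi)$. On a translator, both $A$ and $H$ lie in the kernel of $\Delta+\nabla_{e_4^\top}+|A|^2$. Hence, on $\mathrm{graph}(\psi)$,
\[
\Delta\mu+\langle e_4^\top+2\nabla\log H_\psi,\nabla\mu\rangle\le0
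\]
in the barrier sense. Evaluating the right hand sides at $\sqrt\lambda\,x$, and using \eqref{eq_Gamma}, we have
\[
D^2\psi\ge D^2u^\lambda\ge-CH^2V\sigma^{-2},\qquad I+D\psi\otimes D\psi=\sigma^{-1}\Gamma\sigma^{-1}\ge\tfrac12\sigma^{-2}.
\]
Thus $\liminf_{x\to\infty}\mu\ge0$. Also, $\mu(0)>0$ for $\lambda$ near $1$. If $\mu$ were not positive everywhere, it would attain a nonpositive minimum, and so would be constant by the strong maximum principle. Hence $D^2\psi>0$.

\emph{Joint analyticity.} We use Angenent's parameter trick \cite{Ang}. It suffices to treat $f^\lambda=\phi+u^\lambda$ near a given point $(\lambda_0,x_0)$. Take a ball $B\ni x_0$ and $\chi\in C_c^\infty(B)$ with $\chi(x_0)=1$. For small $\omega\in\R^3$, consider the diffeomorphism $T_\omega(x)=x+\chi(x)\omega$ of $B$. By the comparison principle, $v=f^\lambda\circ T_\omega$ is the unique solution of
\[
E_\lambda[v\circ T_\omega^{-1}]\circ T_\omega=0\ \text{ in }B,\qquad v=f^\lambda\ \text{ on }\partial B .
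\]
The operator on the left is a rational function of $(\lambda,\omega,Dv,D^2v)$ with smooth coefficients, and the boundary values depend analytically on $\lambda$ in $C^{2,\alpha}(\partial B)$. The linearization in $v$ is elliptic and has no zeroth order term, so the linearized Dirichlet problem is uniquely solvable. By the implicit function theorem, $v\in C^{2,\alpha}(\bar B)$ depends analytically on $(\lambda,\omega)$. In particular, so does $v(x_0)=f^\lambda(x_0+\omega)$.

\emph{Nondegeneracy.} Let $\dot u=\partial_\lambda u^\lambda|_{\lambda=1}\in\X$, and consider
\[
J=\partial_\lambda\psi^\lambda|_{\lambda=1}=\dot u+\tfrac12\,x\cdot D\phi-\phi .
\]
Then $LJ=0$ and $|J|\le Cz$, so $J$ is a variation, and it satisfies $J(0)=0$ and $DJ(0)=0$. Suppose that $J\equiv0$. Since $\dot u=O(z^{1/6})$, the function $\varphi(\tau)=\phi(\tau e_1)$ then satisfies $(\tau^{-2}\varphi)'=O(\tau^{1/3-3})$ as $\tau\to\infty$. As $\tau^{-2}\varphi\to0$ by \eqref{eq_ell}, integration gives $\varphi=O(\tau^{1/3})$. This is impossible, since $\varphi$ is convex and positive for $\tau>0$ with $\varphi(0)=0$. Hence $J\not\equiv0$, and Corollary \ref{cor_unique} (uniqueness) yields $\frac d{d\lambda}\big|_{\lambda=1}\kappa(\psi^\lambda)=\frac12J_{11}(0)\ne0$.
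\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The map $\kappa$ is continuous, and it is injective by Corollary \ref{cor_unique} (uniqueness). Let $\phi\in\cS$. By Proposition \ref{prop_family} (analytic family), the function $\lambda\mapsto\kappa(\psi^\lambda)$ has an analytic inverse $k\mapsto\lambda(k)$ on an open interval around $\kappa(\phi)$. On this interval, injectivity forces
\[
\kappa^{-1}(k)=\psi^{\lambda(k)} .
\]
Hence $\kappa(\cS)$ is open, and $\kappa^{-1}(k)(x)$ is real-analytic in $(k,x)$. In particular, $\kappa^{-1}$ is continuous into $C^\infty_{\loc}(\R^3)$, and analytic into $C^l(\bar B)$ for every $l$ and every ball $B$. It is an immersion, because the continuous linear functional $\frac12\partial_{x_1}^2|_{x=0}$ is a left inverse. So $\cS$ is an embedded one-dimensional analytic manifold with global coordinate $\kappa$.

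Finally, $\kappa(\cS)\subseteq(0,\frac16)$ by Corollary \ref{cor_range} (range). Conversely, by \cite{HIMW} and \cite[Section 4.1]{CHH23}, for each $k\in(0,\frac13)$ there is an element of $\cS$ whose Hessian at the origin is $\mathrm{diag}(k,\frac{1-k}2,\frac{1-k}2)$. Hence $\kappa(\cS)=(0,\frac16)$.
\end{proof}

\end{document}
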